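\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\let\e=\varepsilon
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}{(\mathbf{I}-\mathbf{P})}
\DeclareMathOperator{\dv}{div}

\begin{document}

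\title[Hilbert expansion for the ionic Vlasov-Poisson-Boltzmann system]
{A short proof of the global Hilbert expansion for the\\ ionic Vlasov-Poisson-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter, self-contained proof of the theorem of Li and Wang on the Hilbert expansion for the ionic Vlasov-Poisson-Boltzmann system in $\RR^3$ around small irrotational Euler-Poisson flows. One $L^\infty$ lemma controls both the remainder and its gradient, and the nonlinear Poisson equation is treated as a perturbation of $1-\Delta$. We also correct the bounds for the expansion coefficients: the $n$th one is $O(t^{n-1})$ in $L^\infty$, but only $O(t^n)$ in $L^2$. The result holds up to time $\e^{-1/2}$ and for every expansion parameter $k\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the main result}
Ions in a rarefied plasma with thermalized electrons obey the ionic Vlasov-Poisson-Boltzmann system
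\begin{equation}\label{vpb}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF-\nabla_x\phi\cdot\nabla_vF=\frac1\e Q(F,F),\\
&\Delta\phi=e^\phi-\int_{\RR^3}F\dd v,
\end{aligned}\right.
\end{equation}
where $x,v\in\RR^3$ and $\e>0$ is the Knudsen number. Collisions are those of hard spheres:
\[
Q(F_1,F_2)=\iint_{\RR^3\times\mathbb S^2}|(v_*-v)\cdot\omega|\,[F_1(v_*')F_2(v')-F_1(v_*)F_2(v)]\dd\omega\dd v_*,
\]
with $v'=v+[(v_*-v)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. The fluid limit is the ionic Euler-Poisson system
\begin{equation}\label{ep}
\partial_t\rho_0+\dv(\rho_0u_0)=0,\qquad
\partial_tu_0+u_0\cdot\nabla u_0+\frac{\nabla(K\rho_0^{5/3})}{\rho_0}+\nabla\phi_0=0,\qquad
\Delta\phi_0=e^{\phi_0}-\rho_0,
\end{equation}
with a constant $K>0$. We fix a global solution of the kind constructed by Guo and Pausader \cite{GP} (see Appendix \ref{appB}), that is,
\begin{equation}\label{H}
\nabla\times u_0=0,\qquad
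\sup_{t\ge0}\Big\{\big\||\nabla|^{-1}(\rho_0-1,u_0)\big\|_{H^{s_*}}+\jb t^{\frac{16}{15}}\|(\rho_0-1,u_0)\|_{W^{s_*,10}}\Big\}\le\delta_0 .
\end{equation}
With $\theta_0=K\rho_0^{2/3}$ and a constant $\theta_M$ such that $\theta_M<\inf\theta_0\le\sup\theta_0<2\theta_M$, set
\[
\mu=\frac{\rho_0}{(2\pi\theta_0)^{3/2}}e^{-\frac{|v-u_0|^2}{2\theta_0}},\qquad
\mu_M=\frac1{(2\pi\theta_M)^{3/2}}e^{-\frac{|v|^2}{2\theta_M}}.
\]

The Hilbert coefficients $[F_n,\phi_n]$ are defined by requiring that $F_0=\mu$ and that the formal series $\sum\e^nF_n$, $\sum\e^n\phi_n$ solve \eqref{vpb}. They are determined by the initial moments $\int(1,v,|v|^2)F_n(0)\dd v$, $n\geq1$, which we take in $H^{s_*}$. The remainder $[R,\phi_R]$ is given by
\begin{equation}\label{exp}
F=\sum_{n=0}^{2k-1}\e^nF_n+\e^kR,\qquad \phi=\sum_{n=0}^{2k-1}\e^n\phi_n+\e^k\phi_R .
\end{equation}

$\mathbf{Notations}.$ We write $\jb\cdot=(1+|\cdot|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{-1}$. The norms of $L^2$ and $L^\infty$, in $x$ or in $(x,v)$, are $\|\cdot\|_0$ and $\|\cdot\|_\infty$, and $\|g\|_\nu=\|\jb v^{1/2}g\|_0$. The norm of a gradient is the largest norm of a partial derivative. Constants, including those in $\lesssim$, do not depend on $\e$, $t$ or the initial remainder $R^{\rm in}$. We put
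\[
\cL_\mu g=-Q(\mu,g)-Q(g,\mu)=\nu g-\cK g,\qquad w_\gamma=\jb v^\gamma\mu_M^{-1/2},
\]
where $\nu\sim\jb v$ is the collision frequency. By the choice of $\theta_M$, there is $\kappa>0$ such that
\begin{equation}\label{weights}
\mu^{-1/2}\lesssim e^{-\kappa|v|^2}w_0,\qquad w_\gamma|\partial^\alpha_{t,x,v}\mu|\lesssim1\quad(\gamma\ge0,\ |\alpha|\le2).
\end{equation}
Finally,
\[
\cX(R)=\e^{\frac32}\Big\|\frac{(1+|v|)^{2\beta+1}R}{\sqrt{\mu_M}}\Big\|_\infty+\e^{\ell}\Big\|\nabla_{x,v}\Big(\frac{(1+|v|)^{2\beta}R}{\sqrt{\mu_M}}\Big)\Big\|_\infty .
\]

\begin{theorem}\label{thm}
Let $k\ge3$ be an integer, $\frac52\le\ell<k$ and $\beta\ge0$. Assume \eqref{H} with $s_*$ large and $\delta_0$ small, depending only on $k$ and $K$. There is $C>0$, and for each $D\geq 1$ there is $\e_0>0$, with the following property. If $0<\e<\e_0$ and $\cX(R^{\rm in})+\|R^{\rm in}/\sqrt{\mu^{\rm in}}\|_0\le D$, then \eqref{vpb} has a unique solution \eqref{exp} on $[0,\e^{-1/2}]$ with $R(0)=R^{\rm in}$ for which $\cX(R)$ and $\phi$ are bounded. It satisfies
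\begin{equation}\label{main}
\begin{split}
\sup_{0\le t\le\e^{-1/2}}\Big\{\cX(R)+\e^{\frac32}\|\nabla\phi_R\|_\infty+\e^\ell\|\nabla^2\phi_R\|_\infty
&+\Big\|\frac R{\sqrt\mu}\Big\|_0+\|\phi_R\|_{H^2}\Big\}\\
&\le C\Big\{\cX(R^{\rm in})+\Big\|\frac{R^{\rm in}}{\sqrt{\mu^{\rm in}}}\Big\|_0+1\Big\}.
\end{split}
\end{equation}
\end{theorem}

\begin{rem}
The theorem of Li and Wang \cite[Theorem 1.1]{LW} is the case $\ell=5$, $k\ge6$, $\beta\ge\frac72$, restricted to $t\le\e^{-m}$ with $m<\frac12\frac{2k-3}{2k-2}$. The inequalities for $\theta_M$ are printed there without strictness. We read them as strict, since the proof in \cite{LW} uses $\mu_M\lesssim\mu$ and $w_\gamma\mu\lesssim1$, which can fail in the cases of equality.
\end{rem}

\begin{rem}
In \cite[Proposition 2.1]{LW} the fluid part of $F_n$ is asserted to be $O(\jb t^{n-1})$ in $H^s$. The argument uses the decay of the forcing in the equation for $n=1$. That forcing contains the viscous term $\Delta u_0$, which decays in $L^\infty$ but not in $L^2$. The assertion in fact fails for every nonconstant flow (Remark \ref{growth}). Proposition \ref{coef} replaces it, and the theorem is unaffected.
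\end{rem}

\subsection{Previous works}
\subsubsection{Hilbert expansion}
The use of a truncated expansion to reach the compressible Euler equations goes back to Caflisch \cite{Caf}. Guo, Jang and Jiang \cite{GJJ} combined it with the $L^2$--$L^\infty$ method of Guo \cite{Guo}, which rests on the iterated Duhamel formula of Vidav \cite{Vid}. Guo and Jang \cite{GJ} added a weighted $W^{1,\infty}$ estimate in order to include the electric field of an electron gas. We keep their norms and their splitting of the velocities in the $L^2$ estimate.

\subsubsection{Kinetic models for ions}
The closest work is \cite{LW}, which carries the method of \cite{GJ} over to \eqref{vpb} and refers to \cite[pp.~489--499]{GJ} for most of the pointwise estimates. Ye, Zhou and Wu \cite{YZW} treat all cutoff potentials for $k\ge4$ and $t\le\e^{-1/2}$. They add weighted $H^1_{x,v}$ energy estimates, and so require $H^1$ initial remainders, which Theorem \ref{thm} does not.

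\subsubsection{Compressible ionic Euler-Poisson system}
The global flows of \cite{GP} are obtained with Shatah's normal forms \cite{Sha} and a bilinear estimate of Gustafson, Nakanishi and Tsai \cite{GNT}. Rousset and Sun \cite{RS} used these tools for the Navier-Stokes-Poisson system, uniformly in the viscosity. Lemma \ref{bil} is an elementary variant of the multiplier estimates in \cite{GP}.

\subsection{Main difficulties and the strategy of the proof}
\subsubsection{The $W^{1,\infty}$ estimate}
In \cite{GJ,LW} the remainder and its gradient are estimated by two separate double iterations. The second one integrates by parts along curved characteristics. This differentiates a Jacobian, and calls for second derivatives of the characteristics and third derivatives of $\phi$. We use instead that, over a time of order $\e$, characteristics can be replaced by straight lines with a relative error $O(\e)$. This gives a single lemma that bounds any solution of the linearized equation by its \emph{smooth, signed averages} at the scale $\e$. Both the remainder and its first derivatives solve that equation. By Cauchy-Schwarz, their averages are at most $\e^{-3/2}$ and $\e^{-5/2}$ times the $L^2$ norm of the remainder.

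\subsubsection{The Poisson equation}
If $\varrho$ is the density of the remainder, then its potential is $\Lambda\varrho$ up to a relative error that is integrable in time. We therefore take $\int\varrho\Lambda\varrho\dd x$ as the field energy, and never differentiate the Poisson equation of the remainder in time. Neumann series replace the pseudo-differential calculus, the Schauder estimates and the Fa\`a di Bruno estimates of \cite{LW}.

\subsubsection{The coefficients}
Viscosity damps sound waves on the time scale $1/\e$. So the fluid part of $F_n$ is led by $t^nd^nU_0/n!$, where $U_0$ is the flow and $d$ is an explicit Fourier multiplier. This term is $O(t^n)$ in $L^2$, but it disperses like $U_0$. Showing that the rest is $O(t^{n-1})$ takes one normal form. This is the only ingredient that we add to those of \cite{LW}, and it serves only to repair the coefficient bounds.

\subsection{Outline of the paper}
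Section \ref{sec2} bounds the coefficients. Section \ref{sec3} sets up the remainder system and estimates its potential. The $L^2$ and $W^{1,\infty}$ estimates are in Sections \ref{sec4} and \ref{sec5}, and Section \ref{sec6} proves Theorem \ref{thm}. The appendices contain the facts that we need about $Q$ and about the flow.

\section{Coefficients of the Hilbert Expansion}\label{sec2}

\begin{proposition}\label{coef}
For $1\le n\le2k+1$, $\gamma\ge0$, $|\alpha|\le2$ and $t\ge0$,
\[
\Big\|\sup_vw_\gamma|\partial^\alpha_{t,x,v}F_n|\Big\|_{L^2_x}+\|\phi_n\|_{H^3}\lesssim\jb t^n,\qquad
\|w_\gamma\partial^\alpha_{t,x,v}F_n\|_\infty+\|\phi_n\|_{W^{2,\infty}}\lesssim\jb t^{n-1}.
\]
\end{proposition}

\subsection{The hierarchy}
In this section $g=O(\sigma)$ means that $\|\partial_{t,x}^\alpha g(t)\|_0\lesssim\sigma(t)$ for all $t\ge0$ and all $\alpha$. There are finitely many steps, each costing finitely many derivatives, so ``all $\alpha$'' stands for a range that grows with $s_*$. Put
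\[
\sigma_0=\jb t^{-16/15},\qquad\sigma_{-1}=\sigma_0^2,\qquad\sigma_n=\jb t^{n-1}\quad(n\ge1).
\]
For $i,j,n\ge0$ we have
\begin{equation}\label{sig}
\int_0^t\sigma_n\lesssim\sigma_{n+1},\qquad\sigma_i\sigma_j\le\sigma_{i+j-1},\qquad\jb t^n\sigma_0\le\sigma_n,\qquad\jb t^n\sigma_0^2\le\sigma_{n-1}.
\end{equation}
We sort formal series $g=\sum_{n\ge0}\e^ng_n(t,x)$ into three classes:
\[
\fS_1:\ g_n=O(\jb t^n)\text{ and }\|\partial^\alpha_{t,x} g_n\|_\infty\lesssim\sigma_n;\qquad
\fS_2:\ g_n=O(\sigma_n);\qquad
\fS_3:\ g_n=O(\sigma_{n-1}).
\]
Sobolev's inequality, \eqref{sig} and $L^\infty\cdot L^2\subset L^2$ give
\begin{equation}\label{rules}
\fS_3\subset\fS_2\subset\fS_1,\qquad\e\fS_j+\fS_1\fS_j\subset\fS_{j+1}\quad(j=1,2).
\end{equation}
Hence a smooth function of $g\in\fS_1$ differs from its Taylor polynomial of degree $j\le2$ at $0$ by an element of $\fS_{j+1}$. We write $\equiv$ for equality modulo $\fS_3$.

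We use the macro-micro decomposition of \cite{LYY} for the formal series $F$. Let $\rho,u,\theta$ be its density, velocity and temperature, and let $M$ be the standard Gaussian. Write
\begin{equation}\label{mm}
F=\rho\theta^{-3/2}(M+G)(t,x,z),\qquad z=\frac{v-u}{\sqrt\theta},\qquad U=(a,u,S)=\Big(\rho-1,\,u,\,\log\frac{\theta}{K\rho^{2/3}}\Big).
\end{equation}
Then $G_0=0$ and $PG=0$, where $P$ is the orthogonal projection of $L^2(M^{-1}\dd z)$ onto the span of $M,zM,|z|^2M$. This change of unknowns is invertible order by order. The leading term $U_0=(\rho_0-1,u_0,0)$ is the flow, and $U_n(0)\in H^{s_*}$. The system \eqref{vpb} becomes
\begin{align}
\phi&=\Lambda\big(a-(e^\phi-1-\phi)\big),\label{poi}\\
G&=\cL_M^{-1}\big\{Q(G,G)-\e\rho^{-1}\theta^{-1/2}(I-P)\mathcal D(M+G)\big\},\label{micro}\\
\cE(U)&=\cV(U).\label{macro}
\end{align}
Here, with $D_*=\partial_t+(u+\sqrt\theta z)\cdot\nabla_x$,
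\[
\mathcal Dg=D_*g+gD_*\log(\rho\theta^{-3/2})-\Big(\frac{D_*u+\nabla\phi}{\sqrt\theta}+\frac{D_*\theta}{2\theta}z\Big)\cdot\nabla_zg .
\]
Equation \eqref{macro} consists of the five conservation laws:
\begin{align*}
\cE(U)&=\Big(\partial_ta+\dv(\rho u),\ \ \partial_tu+u\cdot\nabla u+\frac{\nabla(K\rho^{5/3}e^S)}\rho+\nabla\phi,\ \ \partial_tS+u\cdot\nabla S\Big),\\
\cV(U)&=-\Big(0,\ \ \frac{\dv\Pi}\rho,\ \ \frac{2(\dv\mathfrak q+\Pi:\nabla u)}{3\rho\theta}\Big),\qquad
\Pi=\rho\theta\int z\otimes z\,G\dd z,\quad\mathfrak q=\frac{\rho\theta^{3/2}}2\int z|z|^2G\dd z .
\end{align*}
Equations \eqref{poi} and \eqref{micro} determine $\phi$ and $G$ from $U$. The coefficients of order $n$ of $G$ and $\cV(U)$ involve only $U_0,\dots,U_{n-1}$.

Define the Fourier multipliers $q=(\frac53K+\Lambda)^{1/2}$ and $p=|\nabla|q$, and let
\[
AU=\big(\dv u,\ \nabla(q^2a+KS),\ 0\big).
\]
We call $U$ \emph{acoustic} if $S=0$ and $u$ is a gradient. Let $\cG$ be the space of smooth functions of $z$ whose derivatives are all bounded by multiples of $e^{-\lambda|z|^2}$, for every $\lambda<\frac12$.

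\begin{lemma}\label{struct}
Let $U\in\fS_1$ have leading term $U_0$. Then $\phi\in\fS_1$, $G\in\e\fS_1\otimes\cG$, and
\[
\cE(U)\equiv(\partial_t+A)U+\cN(U,U),\qquad\cV(U)\equiv\e VU .
\]
Here $\cN$ is symmetric bilinear and $V$ is linear, both with constant coefficients. On acoustic fields,
\begin{equation}\label{NV}
\cN(U,U)=\Big(\dv(au),\ \nabla\big(\tfrac12|u|^2-\tfrac{5K}{18}a^2-\tfrac12\Lambda(\Lambda a)^2\big),\ 0\Big),\qquad VU=(0,\kappa_1\Delta u,\kappa_2\Delta a),
\end{equation}
with constants $\kappa_1,\kappa_2>0$.
\end{lemma}

\begin{proof}
By \eqref{poi}, $(e^{\phi_0}-\Delta)\phi_n$ is $a_n$ plus $e^{\phi_0}$ times a polynomial in $\phi_1,\dots,\phi_{n-1}$. Since $\phi_0$ is small, a Neumann series inverts $e^{\phi_0}-\Delta$ on $H^s$ and on $W^{s,\infty}$. So $\phi\in\fS_1$ by induction. Then \eqref{poi} gives $\phi-\Lambda a\in\fS_2$, and next $\phi\equiv\Lambda a-\frac12\Lambda(\Lambda a)^2$. Taylor expansion of the other terms gives the formula for $\cE$.

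The space $\cG$ is stable under $Q$, $\cL_M^{-1}(I-P)$, $\nabla_z$ and multiplication by $z$ (Lemma \ref{inv}). Moreover,
\[
(I-P)\mathcal DM=\Big\{\big(z\otimes z-\tfrac13|z|^2I\big):\nabla u+\tfrac12(|z|^2-5)\,z\cdot\frac{\nabla\theta}{\sqrt\theta}\Big\}M .
\]
Induction in \eqref{micro} now gives $G\in\e\fS_1\otimes\cG$. By \eqref{rules}, only the linear part of $(I-P)\mathcal DM$ contributes to $G$ modulo $\fS_3\otimes\cG$. As $\cL_M$ is nonnegative and rotation invariant, $\Pi$ and $\mathfrak q$ are, modulo $\fS_3$, negative constant multiples of $\e(\nabla u+\nabla u^t-\frac23I\dv u)$ and $\e\nabla(S+\frac23a)$. This gives $V$.
\end{proof}

The coefficient of order $n\geq1$ of $\cE(U)$ is $\cE'U_n$ plus terms in $U_0,\dots,U_{n-1}$, where $\cE'$ is the linearization of $\cE$ at $U_0$. It is a symmetrizable hyperbolic operator plus a bounded one, so its Cauchy problem is well posed in $H^s$.

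\begin{lemma}\label{lin}
If $n\geq1$, $\cE'Z=O(\sigma_{n-1})$ and $Z(0)\in H^s$ for all $s$, then $Z=O(\sigma_n)$.
\end{lemma}

\begin{proof}
Time derivatives are recovered from the equation, so we estimate spatial ones. Write $Z=(a,u,S)$. The last equation is $\partial_tS+u_0\cdot\nabla S=O(\sigma_{n-1})$. By \eqref{sig} it gives $S=O(\sigma_n)$ and $\partial_tS=O(\sigma_{n-1})$. The field $Z^\flat=(-Kq^{-2}S,0,S)$ satisfies $AZ^\flat=0$, so $\cE'Z^\flat=\partial_tZ^\flat+O(\sigma_0\sigma_n)=O(\sigma_{n-1})$. After subtracting it we may assume $S=0$. Then
\[
\partial_ta+u_0\cdot\nabla a+\rho_0\dv u=g_1,\qquad\partial_tu+u_0\cdot\nabla u+\frac{5\theta_0}{3\rho_0}\nabla a+\nabla\Lambda a=g_2,
\]
with $\|(g_1,g_2)\|_{H^s}\lesssim\sigma_0\|Z\|_{H^s}+\sigma_{n-1}$. Let
\[
E=\sum_{|\alpha|\le s}\int\Big(\frac{5\theta_0}{3\rho_0^2}|\partial^\alpha a|^2+\partial^\alpha a\,\Lambda\partial^\alpha a+|\partial^\alpha u|^2\Big)\dd x\sim\|Z\|_{H^s}^2 .
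\]
In $E'$ the first order terms and the terms with $\Lambda$ cancel after an integration by parts, up to factors $\rho_0-1$, $u_0$ or derivatives of $U_0$. These are bounded by $C\sigma_0$. Thus $E'\lesssim\sigma_0E+\sigma_{n-1}\sqrt E$, and Gronwall's inequality concludes.
\end{proof}

\subsection{The secular terms}
Set
\[
d_1=\tfrac12(\kappa_1+K\kappa_2q^{-2}),\qquad d=d_1\Delta .
\]
The symbol $d(\xi)$ is smooth, real and even, it vanishes at $0$, and its derivatives grow at most polynomially.

\begin{lemma}\label{bil}
Let $\iota_1,\iota_2\in\{\pm1\}$, and let $\mathsf T$ be the bilinear Fourier multiplier with input frequencies $\eta,\zeta$ and symbol
\[
\frac{|\xi|\,(d(\xi)-d(\eta)-d(\zeta))}{\Phi},\qquad\xi=\eta+\zeta,\qquad\Phi=p(\xi)-\iota_1p(\eta)-\iota_2p(\zeta).
\]
For every $s$ there is $s'$ such that
\[
\|\mathsf T[f,g]\|_{H^s}\lesssim\|f\|_{L^{10}}\big\||\nabla|^{-1}g\big\|_{H^{s'}}+\big\||\nabla|^{-1}f\big\|_{H^{s'}}\|g\|_{L^{10}} .
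\]
\end{lemma}

\begin{proof}
By symmetry we may multiply the symbol by a smooth cutoff in $|\eta|/|\zeta|$ supported in $|\eta|\le2|\zeta|$. Multiply it also by $\jb\xi^s|\zeta|\jb\zeta^{-s'}$ and call the result $m(\xi,\eta)$. We must show that the operator $\mathsf T_m$ with this symbol maps $L^{10}\times L^2$ into $L^2$.

\emph{Step 1} (compare \cite[Lemma 10.1]{GNT}). Let $\gamma=\frac{11}9\in(\frac65,\frac54)$ and write $m(\xi,\eta)=\int\check m(\xi,y)e^{-iy\cdot\eta}\dd y$. The Fourier transform of $\mathsf T_m[f,g]$ at $\xi$ is $\int\check m(\xi,y)\mathcal F[f(\cdot-y)g](\xi)\dd y$. By Cauchy-Schwarz in $y$ and Plancherel,
\[
\|\mathsf T_m[f,g]\|_0^2\lesssim\sup_\xi\|m(\xi,\cdot)\|_{H^\gamma}^2\iint\frac{|f(x-y)|^2|g(x)|^2}{\jb y^{2\gamma}}\dd y\dd x
\lesssim\sup_\xi\|m(\xi,\cdot)\|_{H^\gamma}^2\,\|f\|_{L^{10}}^2\|g\|_0^2,
\]
because $\jb y^{-2\gamma}\in L^{5/4}$.

\emph{Step 2.} Fix $\xi\ne0$, differentiate in $\eta$, and let $\lessapprox$ denote an inequality up to a factor $C\jb\zeta^C$. As functions of the radius, $p$ is increasing, $q$ is bounded, and for $x,y>0$
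\[
p(x)+p(y)-p(x+y)\geq x\,(q(x)-q(x+y))\gtrsim xy(x+y)\jb{x+y}^{-4}.
\]
By the triangle inequality, $\Phi$ therefore has a fixed sign, and $|\xi||\eta||\zeta|\lessapprox|\Phi|$. Let $\delta=|\eta||\zeta|/(10\jb\zeta)$. We claim that
\begin{equation}\label{hess}
\delta^2\sup_{B(\eta,\delta)}|\nabla^2\Phi|\lessapprox|\Phi(\xi,\eta)| .
\end{equation}
On this ball $|\nabla^2\Phi|\lesssim|\eta|^{-1}$, which suffices if $|\xi|\ge|\zeta|/4$. Otherwise $|\eta|\sim|\zeta|$ and $|\xi|\le|\eta|/3$. If then $\iota_1=\iota_2$, we have $|\Phi|\ge p(\eta)\gtrsim|\eta|$, which suffices again. If $\iota_1=-\iota_2$, then at a point $\eta'$ of the ball $|\nabla^2\Phi|=|\nabla^2p(\eta')-\nabla^2p(\eta'-\xi)|\lesssim|\xi||\eta|^{-2}$. This proves \eqref{hess}.

Since $\Phi$ does not change sign on the ball, Taylor's formula and \eqref{hess} give $\delta|\nabla\Phi|\lessapprox|\Phi|$ (Glaeser's argument \cite{Gla}). Also $|\partial^\alpha(d(\xi)-d(\eta)-d(\zeta))|\lessapprox|\eta|^{1-|\alpha|}|\zeta|$ for $|\alpha|\le2$. Hence, for $s'$ large,
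\[
|\partial^\alpha m|\lesssim|\zeta|\jb\zeta^{-4}\delta^{-|\alpha|},\qquad|\alpha|\le2 .
\]

\emph{Step 3.} Let $m_\lambda$ be the smooth dyadic piece of $m$ on $|\eta|\sim\lambda$. There $|\zeta|\sim\lambda':=\lambda+|\xi|$. Interpolation between $L^2$ and $H^2$ gives
\[
\|m_\lambda(\xi,\cdot)\|_{H^\gamma}\lesssim\lambda^{\frac32}\lambda'\jb{\lambda'}^{-4}\Big(\frac{\jb{\lambda'}^2}{\lambda\lambda'}\Big)^\gamma\lesssim\lambda^{\frac52-2\gamma}\jb\lambda^{-1}.
\]
As $0<\frac52-2\gamma<1$, the sum over dyadic $\lambda$ is bounded uniformly in $\xi$.
\end{proof}

\begin{lemma}\label{approx}
There is a series $W$ with $W_0=U_0$, $W-e^{\e td}U_0\in\fS_2$ and $\cE(W)\equiv\e VW$.
\end{lemma}

\begin{proof}
\emph{Step 1. The linear terms.} Let $NU=(0,-d_1\nabla a,-\kappa_2q^{-2}\dv u)$. For acoustic $U$ we have $NAU=(0,-du,-\kappa_2\Delta a)$ and $ANU=(-da,-K\kappa_2q^{-2}\Delta u,0)$. By the choice of $d$,
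\begin{equation}\label{comm}
[A,N]U=(V-d)U .
\end{equation}

\emph{Step 2. The quadratic terms.} Put $W^\circ=e^{\e td}U_0$, which is acoustic and lies in $\fS_1$ by \eqref{sig} and \eqref{flow}. Define $\mathcal C_n$ by
\[
e^{\e td}\cN(U_0,U_0)-\cN(W^\circ,W^\circ)=\sum_{n\ge1}(\e t)^n\mathcal C_n .
\]
We claim that $\mathcal C_n=(\partial_t+A)Y_n+O(\sigma_0^2)$ for some $Y_n=O(\sigma_0)$.

The map $JU=qa+i|\nabla|^{-1}\dv u$ identifies acoustic fields with complex functions. It commutes with $d$, and $JA=-ipJ$. Let $\alpha^{+1}=JU_0$ and let $\alpha^{-1}$ be its complex conjugate. By \eqref{NV}, $J\cN(U_0,U_0)$ is a finite sum of terms $|\nabla|m_0(m_1\alpha^{\iota_1}\cdot m_2\alpha^{\iota_2})$ with Mikhlin multipliers $m_j$. To obtain $n!\,J\mathcal C_n$, one multiplies each symbol by $d(\xi)^n-(d(\eta)+d(\zeta))^n$. This polynomial is divisible by $d(\xi)-d(\eta)-d(\zeta)$. So $J\mathcal C_n$ is a finite sum of terms
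\[
m_0\mathsf B[f,g],\qquad f=m_1\alpha^{\iota_1},\quad g=m_2\alpha^{\iota_2},
\]
where $\mathsf B$ has symbol $|\xi|(d(\xi)-d(\eta)-d(\zeta))$ and the $m_j$ now include powers of $d$. With $\dot f=(\partial_t-i\iota_1p)f$ and $\dot g=(\partial_t-i\iota_2p)g$,
\[
(\partial_t-ip)\,i\mathsf T[f,g]=\mathsf B[f,g]+i\mathsf T[\dot f,g]+i\mathsf T[f,\dot g].
\]
The functions $f,g$ obey the bounds \eqref{flow} of $U_0$, and $\dot f,\dot g$ obey the bounds \eqref{flow2} of $(\partial_t+A)U_0$. By Lemma \ref{bil}, $\mathsf T[f,g]=O(\sigma_0)$ and the last two terms are $O(\sigma_0^2)$. The claim follows with $Y_n=J^{-1}\sum im_0\mathsf T[f,g]$.

\emph{Step 3.} Let $Y=\sum_{n\geq1}(\e t)^nY_n$ and $W=W^\circ+\e NW^\circ+Y$, so that $W-W^\circ\in\fS_2$. At order zero, Lemma \ref{struct} and \eqref{ep} give $(\partial_t+A)U_0=-\cN(U_0,U_0)+O(\sigma_0^2)$. By \eqref{sig}, \eqref{rules} and \eqref{comm},
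\begin{align*}
(\partial_t+A)W^\circ&\equiv\e dW^\circ-e^{\e td}\cN(U_0,U_0)\in\fS_2,\\
(\partial_t+A)\e NW^\circ&=\e N(\partial_t+A)W^\circ+\e[A,N]W^\circ\equiv\e(V-d)W^\circ,\\
(\partial_t+A)Y&\equiv e^{\e td}\cN(U_0,U_0)-\cN(W^\circ,W^\circ).
\end{align*}
Add these, and use Lemma \ref{struct} with $\cN(W,W)\equiv\cN(W^\circ,W^\circ)$ and $\e VW\equiv\e VW^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coef}]
We show by induction that $Z_n=U_n-W_n=O(\sigma_n)$. Suppose that $\tilde Z=\sum_{1\le j<n}\e^jZ_j\in\fS_2$. The series $\tilde U=W+\tilde Z\in\fS_1$ agrees with $U$ below order $n$. So \eqref{macro} says that $\cE'Z_n$ is the coefficient of order $n$ of $\cV(\tilde U)-\cE(\tilde U)$. By Lemmas \ref{struct} and \ref{approx},
\[
\cV(\tilde U)-\cE(\tilde U)\equiv-(\partial_t+A)\tilde Z,
\]
and the right-hand side has no term of order $n$. Hence $\cE'Z_n=O(\sigma_{n-1})$, and Lemma \ref{lin} applies.

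Thus $U,\phi\in\fS_1$ and $G\in\fS_1\otimes\cG$. Expanding \eqref{mm} in $\e$ shows that $F_n$ is a finite sum of terms $c(t,x)\,g\big((v-u_0)/\sqrt{\theta_0}\big)$. Here $g\in\cG$, and $c$ obeys the bounds of order $n$ in $\fS_1$. Derivatives of $F_n$ have the same form. Since $\sup\theta_0<2\theta_M$, the second factor times $w_\gamma$ is bounded.
\end{proof}

\begin{rem}\label{growth}
The proof gives $U_1=t\,dU_0+O(1)$. The conserved energy of \eqref{ep} is comparable to $\|U_0\|_0^2$, and $\|U_0\|_0^3\le\||\nabla|^{-1}U_0\|_0^2\|\Delta U_0\|_0$. Unless the flow is constant, $\|dU_0\|_0$ is therefore bounded below, and $\|(\rho_1,u_1)(t)\|_0\ge ct-C$ with $c>0$.
\end{rem}

\section{The Remainder System and Its Potential}\label{sec3}
From now on $0\le t\le\e^{-1/2}$ and $\e$ is small. We carry the expansion two orders further, giving $F_{2k}$ and $F_{2k+1}$ zero initial moments:
\[
F^a=\sum_{n=0}^{2k+1}\e^nF_n,\qquad\phi^a=\sum_{n=0}^{2k+1}\e^n\phi_n,\qquad F=F^a+\e^kr,\qquad\phi=\phi^a+\e^k\psi .
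\]
Since $\e^{1/2}\jb t\lesssim1$, Proposition \ref{coef} and \eqref{weights} bound $R-r=\e^kF_{2k}+\e^{k+1}F_{2k+1}$ and $\phi_R-\psi$ by a constant in all the norms of \eqref{main}. So it suffices to estimate $[r,\psi]$. The logarithmic gradient of the weight in $\cX$ is bounded by $C\jb v$, so $\cX(r)$ is equivalent to
\[
\tn r=\e^{\frac32}\|w_{2\beta+1}r\|_\infty+\e^\ell\|w_{2\beta}\nabla_{x,v}r\|_\infty .
\]
With $\cT=\partial_t+v\cdot\nabla_x-\nabla\phi\cdot\nabla_v$ and $\varrho=\int r\dd v$, the system \eqref{vpb} reads
\begin{align}
\cT r+\e^{-1}\cL_\mu r&=\cS:=Q(B,r)+Q(r,B)+\nabla\psi\cdot\nabla_vF^a+\cR,\label{req}\\
(b-\Delta)\psi&=\varrho+\cR',\label{psieq}
\end{align}
where
\begin{gather*}
B=\frac{F^a-\mu}\e+\frac{\e^{k-1}}2r,\qquad b=\int_0^1e^{\phi^a+\lambda\e^k\psi}\dd\lambda,\qquad\e^k\cR'=\Delta\phi^a-e^{\phi^a}+\int F^a\dd v,\\
\e^k\cR=\sum_{i+j\ge2k+2}\e^{i+j-1}Q(F_i,F_j)+\sum_{i+j\ge2k+1}\e^{i+j}\nabla\phi_i\cdot\nabla_vF_j-\e^{2k+1}(\partial_t+v\cdot\nabla_x)F_{2k+1},
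\end{gather*}
with $i,j\le2k+1$. By Proposition \ref{coef} and \eqref{Q}, each term of $\e^k\cR$ has size $(\e\jb t)^{2k+1}$. Next, $\phi^a$ is a polynomial in $\e\jb t$ with coefficients $\jb t^{-n}\phi_n$ bounded in the algebra $H^3$. Up to sign, $\e^k\cR'$ is the Taylor remainder of $e^{\phi^a}$ in this variable, of size $(\e\jb t)^{2k+2}$. Thus, for $\gamma\geq0$,
\begin{equation}\label{res}
\begin{aligned}
\|\cR/\sqrt\mu\|_0+\|w_\gamma\cR\|_\infty+\|w_\gamma\nabla_{x,v}\cR\|_\infty&\lesssim\e^{1/2},\\
\|\cR'\|_{H^3}+\|\phi^a-\phi_0\|_{W^{2,\infty}}+\sum_{|\alpha|\le2}\|w_\gamma\partial_{x,v}^\alpha(F^a-\mu)\|_\infty&\lesssim\e .
\end{aligned}
\end{equation}

Until Section \ref{sec6} we assume that, on an interval $[0,T]\subset[0,\e^{-1/2}]$,
\begin{equation}\label{boot}
\tn{r(t)}\le\e^{\ell-k}.
\end{equation}
As $\ell\ge\frac52$, this implies
\begin{equation}\label{boot2}
\e^{k-1}\|w_{2\beta+1}r\|_\infty+\e^k\|w_{2\beta}\nabla_{x,v}r\|_\infty\le1,\qquad\|w_{2\beta+1}B\|_\infty\lesssim1 .
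\end{equation}

\begin{lemma}\label{ell}
Under \eqref{boot}, equation \eqref{psieq} has a unique bounded solution, and $\varrho\mapsto\psi$ is Lipschitz from $L^\infty$ to $W^{1,\infty}$, uniformly in $\e$. Moreover,
\begin{gather}
\|\psi\|_{W^{1,\infty}}\lesssim\|\varrho\|_\infty+\e,\qquad\|\nabla^2\psi\|_\infty\lesssim\|\varrho\|_{W^{1,\infty}}+\e,\qquad\|\nabla\phi\|_\infty\lesssim\sigma_0+\e,\qquad\|\nabla^2\phi\|_\infty\lesssim1,\label{ell1}\\
\|\psi\|_{H^2}\lesssim\|\varrho\|_0+\e,\qquad\|\psi-\Lambda\varrho\|_{H^2}\lesssim(\sigma_0+\e)\|\varrho\|_0+\e .\label{ell2}
\end{gather}
\end{lemma}

\begin{proof}
The kernels of $\Lambda$ and $\nabla\Lambda$ are integrable, and $\|\int F\dd v-1\|_\infty\lesssim\delta_0+\e$. So the Poisson equation, in the form \eqref{poi}, is solved by contraction in a small ball of $L^\infty$, with the stated Lipschitz dependence. Uniqueness follows from the maximum principle. Now $\|b-1\|_\infty$ is small, and
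\[
\psi=\Lambda\big(\varrho+\cR'+(1-b)\psi\big)
\]
is solved by a Neumann series in $L^\infty$ and in $L^2$. This gives the first bounds in \eqref{ell1} and \eqref{ell2}. With \eqref{boot2} it follows that $\e^k\|\psi\|_{W^{1,\infty}}\lesssim\e$. Hence $\|\nabla\phi\|_\infty+\|b-1\|_{W^{1,\infty}}\lesssim\sigma_0+\e$. The same identity then gives the other bounds, since $\|\nabla^2\Lambda g\|_\infty\lesssim\|\nabla g\|_\infty$.
\end{proof}

\section{$L^2$ Estimates for the Remainder}\label{sec4}

\begin{proposition}\label{L2}
Under \eqref{boot}, the function $f=r/\sqrt\mu$ satisfies $\sup_{[0,T]}\|f\|_0\lesssim\|f(0)\|_0+1$.
\end{proposition}

\begin{proof}
Let $\mathbf P$ be the orthogonal projection of $L^2_v$ onto the span of $(1,v,|v|^2)\sqrt\mu$. Multiply \eqref{req} by $r/\mu$ and use the coercivity \eqref{coer}:
\begin{equation}\label{en}
\frac12\frac{\mathrm d}{\mathrm dt}\|f\|_0^2+\frac c\e\|\ip f\|_\nu^2\le-\frac12\iint(\cT\log\mu)f^2\dd x\dd v+\iint\frac{\cS f}{\sqrt\mu}\dd x\dd v .
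\end{equation}
We estimate the right-hand side in three parts.

(1). We have $|\cT\log\mu|\lesssim|\nabla_{t,x}U_0|\jb v^3+(\sigma_0+\e)\jb v$. The second summand, and the first on $\jb v\le\e^{-1/4}$, contribute at most
\[
C(\sigma_0+\e)\|f\|_0^2+C\e^{-1/2}\|\ip f\|_\nu^2 .
\]
By \eqref{weights} and \eqref{boot2}, $|f|\lesssim\e^{1-k}e^{-\kappa|v|^2}$. So the rest is at most $C\e^{1-k}e^{-\kappa/(2\sqrt\e)}\|\nabla_{t,x}U_0\|_0\|f\|_0\lesssim\e\|f\|_0$.

(2). The function $Q(B,r)+Q(r,B)$ is orthogonal to $1,v,|v|^2$. By \eqref{gam}, \eqref{weights} and \eqref{boot2}, it contributes at most
\[
C\|f\|_\nu\|\ip f\|_\nu\le\frac c{4\e}\|\ip f\|_\nu^2+C\e\|f\|_0^2 .
\]
The term $\cR$ contributes at most $C\e^{1/2}\|f\|_0$.

(3). Let $j=\int vr\dd v$. We have $\nabla_v\mu=-\theta_0^{-1}(v-u_0)\mu$ and $|\theta_0-K|+|u_0|\lesssim\sigma_0$. By \eqref{res} and \eqref{ell2},
\[
\Big|\iint\nabla\psi\cdot\nabla_vF^a\frac f{\sqrt\mu}\dd x\dd v+\frac1K\int j\cdot\nabla\Lambda\varrho\dd x\Big|\lesssim(\sigma_0+\e)\|f\|_0^2+\e\|f\|_0 .
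\]
Integrating \eqref{req} in $v$ gives $\partial_t\varrho+\dv j=\int\cR\dd v$, and so
\[
\Big|\frac12\frac{\mathrm d}{\mathrm dt}\int\varrho\Lambda\varrho\dd x-\int j\cdot\nabla\Lambda\varrho\dd x\Big|\lesssim\e^{1/2}\|f\|_0 .
\]

The two integrals of $j\cdot\nabla\Lambda\varrho$ cancel in the derivative of $E=\|f\|_0^2+K^{-1}\int\varrho\Lambda\varrho\dd x\sim\|f\|_0^2$. Therefore $E'\lesssim(\sigma_0+\e^{1/2})(E+1)$. The integral of $\sigma_0+\e^{1/2}$ over $[0,\e^{-1/2}]$ is bounded, and the estimate follows.

To justify \eqref{en}, first insert the weight $\chi=e^{-\jb x/L}$ with $L\ge2$, so that all integrals converge. The transport term adds at most $\iint\chi|v|f^2$, which is absorbed by the dissipation up to $C\|\chi^{1/2}f\|_0^2$. The operators $\Lambda$ and $\nabla\Lambda$ are bounded on $L^2(\chi\dd x)$ uniformly in $L$, so the field term is at most $C\|\chi^{1/2}f\|_0^2+C$. Together with (1) and (2), this bounds $\sup_t\|\chi^{1/2}f\|_0$ and $\int_0^T\|\chi^{1/2}f\|_\nu^2\dd t$ independently of $L$. Now let $L\to\infty$.
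\end{proof}

\section{$W^{1,\infty}$ Estimates for the Remainder}\label{sec4b}\label{sec5}
For $0<\delta<1$ and a bounded function $g(t,x,v)$, let
\[
[g]_\delta=\sup\Big|\iint\Theta(y,v)\,g(s,x-\tau y,v)\dd y\dd v\Big| .
\]
The supremum is over $s\in[0,T]$, $x\in\RR^3$, $\delta\e\le\tau\le\e/\delta$, and $\Theta$ supported in $|y|+|v|\le1/\delta$ with $\|\Theta\|_{C^1}\le1$. In this section all suprema are essential suprema.

\begin{lemma}\label{key}
Let $w=w_\gamma$ with $\gamma\ge0$, and suppose that $\|\nabla\phi\|_{W^{1,\infty}}\lesssim1$ on $[0,T]$. There is $\delta>0$, independent of $\e$ and $T$, such that the following holds for small $\e$. If $wg$ is bounded and $\cT g+\e^{-1}\cL_\mu g=g'$, then
\[
\sup_{[0,T]}\|wg\|_\infty\lesssim\|wg(0)\|_\infty+\e\sup_{[0,T]}\|\jb v^{-1}wg'\|_\infty+[g]_\delta .
\]
\end{lemma}

\begin{proof}
Let $h=wg$ and $H=\sup\|h\|_\infty$, and let $H_0$ be the sum of the first two terms on the right. Then
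\[
\cT h+\frac\nu\e h=\frac1\e w\cK\Big(\frac hw\Big)+wg'-\frac{\nabla\phi\cdot\nabla_vw}w\,h,
\]
and the last term is at most $C\jb vH$. Let $[X(s),V(s)]$ be the characteristic of $\cT$ through $(t,x,v)$, and let $E(s)=\exp\{-\e^{-1}\int_s^t\nu\}$ along it. Note that $\e^{-1}\int_0^tE\nu\dd s\le1$. For $\eta>0$, let $k_\eta$ be the smooth kernel of Lemma \ref{col}. Duhamel's formula gives
\begin{equation}\label{duh}
h(t,x,v)=\frac1\e\int_0^tE(s)\int k_\eta(s,X(s),V(s),v_*)\,h(s,X(s),v_*)\dd v_*\dd s+O\big(H_0+(\eta+\e)H\big),
\end{equation}
where $O$ now denotes a pointwise bound, whose constant does not depend on $\eta$.

\emph{Step 1.} Fix a small value of $\eta$ and absorb the error in \eqref{duh}. This gives
\begin{equation}\label{step1}
H\lesssim H_0+\sup_{t,x,\varphi}\Big|\int\varphi(v)h(t,x,v)\dd v\Big|,
\end{equation}
where $\varphi$ ranges over a fixed bounded set of $C^1$ functions supported in a fixed ball.

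\emph{Step 2.} Insert \eqref{duh}, with a new $\eta$, into the integral in \eqref{step1}, and put $\tau=t-s$. Since $E(s)\le e^{-c\tau/\e}$, the times with $\tau\notin[\delta\e,\e/\delta]$ contribute at most $C_\eta\delta H$. For the other times,
\[
X(s)=x-\tau y(v),\qquad y(v)=v+\frac1\tau\int_s^t(s'-s)\nabla\phi(s',X(s'))\dd s' .
\]
The bound on $\phi$ and Gronwall's inequality give $|\nabla_vX(s')|\lesssim\tau$ on $[s,t]$. Hence
\[
|y(v)-v|+|\nabla_vy-I|+|V(s')-v|\le C_\delta\e ,
\]
and $v\mapsto y(v)$ is a bi-Lipschitz map of $\RR^3$ onto itself. Define
\[
\Theta(y,v_*)=\varphi(y)\,e^{-\tau\nu(t,x,y)/\e}\,k_\eta(t,x,y,v_*)\,w(v_*).
\]
Its $C^1$ norm is at most $C_{\eta,\delta}$, and its support is admissible in $[g]_\delta$ once $\delta$ is small. Since $k_\eta$ is Lipschitz and $\nu$ is Lipschitz for bounded velocities,
\[
\big|\varphi(v)E(s)k_\eta(s,X(s),V(s),v_*)w(v_*)-\Theta(y(v),v_*)\det\nabla_vy\big|\le C_{\eta,\delta}\,\e ,
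\]
and both terms vanish outside a fixed compact set. We change variables from $v$ to $y$ in the second term. Thus these times contribute at most $C_{\eta,\delta}([g]_\delta+\e H)$. In total,
\[
H\le CH_0+(C\eta+C_\eta\delta+C_{\eta,\delta}\,\e)H+C_{\eta,\delta}[g]_\delta .
\]
Choose $\eta$, then $\delta$, and then $\e$ small.
\end{proof}

\begin{proposition}\label{Linf}
Under \eqref{boot}, $\sup_{[0,T]}\tn r\lesssim\tn{r(0)}+\sup_{[0,T]}\|f\|_0+1$.
\end{proposition}

\begin{proof}
Let $\partial$ be a first derivative in $x$ or $v$. The operator $Q$ obeys the Leibniz rule in both variables, so
\begin{equation}\label{deq}
\cT\partial r+\e^{-1}\cL_\mu\partial r=\cS_\partial:=\partial\cS+\e^{-1}\{Q(\partial\mu,r)+Q(r,\partial\mu)\}+[\cT,\partial]r .
\end{equation}
Here $[\cT,\partial_{x_i}]r=\nabla\partial_i\phi\cdot\nabla_vr$ and $[\cT,\partial_{v_i}]r=-\partial_{x_i}r$. By \eqref{Q}, \eqref{res}, \eqref{boot2} and \eqref{ell1},
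\begin{equation}\label{src}
\begin{aligned}
\|\jb v^{-1}w_{2\beta+1}\cS\|_\infty&\lesssim\|w_{2\beta+1}r\|_\infty+1,\\
\|\jb v^{-1}w_{2\beta}\cS_\partial\|_\infty&\lesssim\|w_{2\beta}\nabla_{x,v}r\|_\infty+\e^{-1}\|w_{2\beta}r\|_\infty+1 .
\end{aligned}
\end{equation}
Cauchy-Schwarz gives $[r]_\delta\lesssim\e^{-3/2}\sup\|f\|_0$. In $[\partial r]_\delta$ we first move the derivative onto $\Theta$, using
\[
(\partial_{x_i}r)(s,x-\tau y,v)=-\tau^{-1}\partial_{y_i}\{r(s,x-\tau y,v)\}.
\]
This gives $[\partial r]_\delta\lesssim\e^{-5/2}\sup\|f\|_0$. Now apply Lemma \ref{key} to \eqref{req} and to \eqref{deq}, and absorb the first terms on the right of \eqref{src}:
\begin{align*}
\sup\|w_{2\beta+1}r\|_\infty&\lesssim\|w_{2\beta+1}r(0)\|_\infty+\e^{-3/2}\sup\|f\|_0+\e,\\
\sup\|w_{2\beta}\nabla_{x,v}r\|_\infty&\lesssim\|w_{2\beta}\nabla_{x,v}r(0)\|_\infty+\sup\|w_{2\beta}r\|_\infty+\e^{-5/2}\sup\|f\|_0+\e .
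\end{align*}
Multiply these by $\e^{3/2}$ and $\e^\ell$, respectively.
\end{proof}

\section{Closing the $L^2$--$L^\infty$ Estimates}\label{sec6}

\begin{lemma}\label{loc}
There is $c_0>0$ such that the following holds for small $\e$. If $\tn{r(t_0)}\le D'$ and $4\le4D'\le\e^{\ell-k}$, then \eqref{req}--\eqref{psieq} has a solution on $[t_0,t_0+c_0\e]\cap[0,\e^{-1/2}]$ with $\tn r\le4D'$. It is the only solution with $\tn r$ and $\psi$ bounded.
\end{lemma}

\begin{proof}
Given $\tilde r$ with $\tn{\tilde r}\le4D'$, compute $\phi$ and $\cS$ from $\tilde r$, and solve
\[
\cT r+\e^{-1}\nu r=\e^{-1}\cK\tilde r+\cS
\]
along the characteristics. The weight $w_\gamma$ changes $\nu$ into $\nu+\e\nabla\phi\cdot\nabla_v\log w_\gamma\ge\nu/2$. So on our interval every solution of $\cT g+\e^{-1}\nu g=\e^{-1}g_1+g_2$ satisfies
\begin{equation}\label{short}
\|w_\gamma g\|_\infty\le\|w_\gamma g(t_0)\|_\infty+c_0\sup\|w_\gamma g_1\|_\infty+C\e\sup\|\jb v^{-1}w_\gamma g_2\|_\infty .
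\end{equation}
We apply this to $r$ and $\partial r$. We use the boundedness of $\cK$ (Lemma \ref{col}), the bounds behind \eqref{src}, and
\[
\partial(\cK\tilde r)=\cK\partial\tilde r+(\partial\nu)\tilde r+Q(\partial\mu,\tilde r)+Q(\tilde r,\partial\mu).
\]
The result is $\sup\tn r\le D'+C(c_0+\e)(D'+\sup\tn r)$. Hence $\tn r\le4D'$ if $c_0$ and $\e$ are small.

The equation for the difference of two images has the additional source $\e^k\nabla(\psi_1-\psi_2)\cdot\nabla_vr_2$. By \eqref{boot2} and Lemma \ref{ell}, its weighted norm is at most $C\|w_{2\beta}(\tilde r_1-\tilde r_2)\|_\infty$. Thus \eqref{short} shows that $\tilde r\mapsto r$ contracts $\sup\|w_{2\beta}\,\cdot\,\|_\infty$ by the factor $C(c_0+\e)$. The fixed point is the solution.

For any solution with $\tn r$ and $\psi$ bounded, the equation bounds $w_{2\beta-1}\partial_tr$. So $w_{2\beta}r$ is continuous in $t$ with values in $L^\infty$. The same difference estimate, on a sufficiently short interval, then gives uniqueness.
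\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $D_0=\tn{r(0)}+\|f(0)\|_0+1$. It is bounded by a multiple of the right-hand side of \eqref{main}, and hence by $CD$. By Propositions \ref{L2} and \ref{Linf}, there is $C_*\ge1$ such that
\begin{equation}\label{fin}
\sup_{[0,T]}\big\{\tn r+\|f\|_0\big\}\le C_*D_0
\end{equation}
whenever \eqref{boot} holds on $[0,T]$. As $\ell<k$, we can choose $\e_0$, depending on $D$, so that $4C_*D_0\le\e^{\ell-k}$ for $\e<\e_0$. Apply Lemma \ref{loc} with $D'=C_*D_0$. It extends the solution by a time $c_0\e$ and preserves \eqref{boot}, so \eqref{fin} holds on the longer interval. After finitely many steps we reach $T=\e^{-1/2}$. Lemma \ref{ell} and \eqref{fin} give
\[
\e^{\frac32}\|\nabla\psi\|_\infty+\e^\ell\|\nabla^2\psi\|_\infty+\|\psi\|_{H^2}\lesssim D_0 .
\]
Returning to $[R,\phi_R]$ as in Section \ref{sec3}, we obtain \eqref{main}.
\end{proof}

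\appendix
\section{The collision operator}\label{appA}
We use the following classical facts for hard spheres \cite{Grad}, \cite[Chapter 3]{Gls}. They are uniform for Maxwellians $\mu$ whose parameters $(\rho,u,\theta)$ lie in a compact set. The frequency $\nu\sim\jb v$ is smooth. The operator $\mu^{-1/2}\cL_\mu\mu^{1/2}$ is self-adjoint in $L^2_v$, its null space is the range of $\mathbf P$, and
\begin{equation}\label{coer}
\int\mu^{-1/2}\cL_\mu(\sqrt\mu f)\,f\dd v\ge c\,|\ip f|_\nu^2,\qquad|f|_\nu^2=\int\jb vf^2\dd v .
\end{equation}
In the variable $z=(v-u)/\sqrt\theta$, the kernel of $\mu^{-1/2}\cK\mu^{1/2}$ is
\begin{equation}\label{grad}
\frac{c_2}{|z-z_*|}\exp\Big\{-\frac{|z-z_*|^2}8-\frac{(|z|^2-|z_*|^2)^2}{8|z-z_*|^2}\Big\}-c_1|z-z_*|e^{-\frac{|z|^2+|z_*|^2}4},
\end{equation}
with $c_1,c_2$ smooth functions of $(\rho,\theta)$. Cauchy-Schwarz and the change of variables $(v,v_*)\mapsto(v',v_*')$ give
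\begin{equation}\label{gam}
\Big|\int\mu^{-1/2}Q(\sqrt\mu f_1,\sqrt\mu f_2)f_3\dd v\Big|\lesssim|f_1|_\nu|f_2|_\nu|f_3|_\nu .
\end{equation}
The next two lemmas are also standard (compare \cite{Caf,Guo}). We prove them in the form used above.

\begin{lemma}\label{col}
Let $w=\jb v^\gamma e^{|v|^2/(4\vartheta)}$ with $\gamma\ge0$ and $\vartheta>0$. Then
\begin{equation}\label{Q}
\|\jb v^{-1}wQ(g_1,g_2)\|_{L^\infty_v}\lesssim\|wg_1\|_{L^\infty_v}\|wg_2\|_{L^\infty_v}.
\end{equation}
Let the parameters of $\mu$ lie in a compact set on which $\theta<2\vartheta$. Then $w\cK w^{-1}$ is bounded on $L^\infty_v$. For each $\eta>0$ there is a kernel $k_\eta$, smooth in $(\rho,u,\theta,v,v_*)$ and compactly supported in $(v,v_*)$, such that
\[
\Big|w\cK(h/w)(v)-\int k_\eta(v,v_*)h(v_*)\dd v_*\Big|\le\eta\jb v\|h\|_{L^\infty_v}.
\]
\end{lemma}

\begin{proof}
Conservation of energy gives $w(v)e^{|v_*|^2/(4\vartheta)}\le w(v')w(v_*')$, and \eqref{Q} follows. The kernel of $w\cK w^{-1}$ is \eqref{grad} times $(w\sqrt\mu)(v)/(w\sqrt\mu)(v_*)$. Now $\log(w\sqrt\mu)$ is $\lambda|z|^2$ plus a Lipschitz function, where $\lambda=\frac\theta{4\vartheta}-\frac14\in(-\frac14,\frac14)$. Also
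\[
\lambda(|z|^2-|z_*|^2)\le2\lambda^2|z-z_*|^2+\frac{(|z|^2-|z_*|^2)^2}{8|z-z_*|^2},\qquad2\lambda^2<\frac18 .
\]
So the kernel is bounded by $C|v-v_*|^{-1}e^{-c|v-v_*|^2}$, and it is smooth off the diagonal. To get $k_\eta$, cut it off smoothly where $|v|$ is large and where $|v-v_*|$ is small or large.
\end{proof}

\begin{lemma}\label{inv}
The operator $Q$ maps $\cG\times\cG$ into $\cG$, and $\cL_M^{-1}(I-P)$ maps $\cG$ into $\cG$.
\end{lemma}

\begin{proof}
Since $Q$ commutes with translations, it obeys the Leibniz rule, and the first claim follows from \eqref{Q}. Let $w=e^{\lambda|z|^2}$ with $\frac14<\lambda<\frac12$. By Lemma \ref{col}, $\nu^{-1}\cK$ is compact on $w^{-1}L^\infty\subset L^2(\nu M^{-1}\dd z)$. So $\nu^{-1}\cL_M$ is Fredholm of index zero on this space, with the usual five-dimensional kernel. Hence $\cL_Mg=h$ is solvable there whenever $wh$ is bounded and $Ph=0$. Moreover, every $g$ in this space satisfies
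\[
\|wg\|_\infty\lesssim\|\nu^{-1}w\cL_Mg\|_\infty+\|wPg\|_\infty .
\]
Suppose now that $h\in\cG$. Let $\tau_y$ be the translation by $y$, and $D_y=(\tau_y-1)/|y|$. Then
\[
\cL_MD_yg=D_yh+Q(D_yM,\tau_yg)+Q(\tau_yg,D_yM).
\]
So $wD_yg$ is bounded uniformly in $|y|\le1$, for every $\lambda<\frac12$, and therefore so is $w\nabla g$. The same argument applies to each derivative in turn.
\end{proof}

\section{The Euler-Poisson flow}\label{appB}
For $j\ge5$, Guo and Pausader \cite[Theorem 1.1]{GP} start from irrotational data for which $g=(\rho_0-1,u_0)$ is small in the norm $\||\nabla|^{-1}g\|_{H^{2j+1}}+\|g\|_{W^{j+12/5,10/9}}$. They obtain a global irrotational solution for which
\[
\sup_{t\geq0}\Big\{\big\||\nabla|^{-1}g(t)\big\|_{H^{2j+1}}+\jb t^{\frac{16}{15}}\|g(t)\|_{W^{j,10}}\Big\}
\]
is small. This gives \eqref{H} with $s_*=j$. Their paper is written for a linear pressure law. As in \cite{LW}, a solution of \eqref{ep} with these bounds is the hypothesis of the theorem, and we use nothing about it except \eqref{H}.

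Put $a_0=\rho_0-1$. Solving \eqref{poi} by contraction in $H^s\cap W^{s,10}$ bounds $\phi_0$ by $a_0$ in each of these two norms. Since $u_0$ is a gradient,
\[
(\partial_t+A)U_0=-\Big(\dv(a_0u_0),\ \nabla\Big\{\frac{|u_0|^2}2+\frac{5K}2\Big(\rho_0^{2/3}-1-\frac23a_0\Big)-\Lambda(e^{\phi_0}-1-\phi_0)\Big\},\ 0\Big).
\]
The right-hand side is a derivative of terms that are at least quadratic. Also $(e^{\phi_0}-\Delta)\partial_t\phi_0=\partial_ta_0$, and $W^{1,10}\subset L^\infty$. By induction on the number of time derivatives, for $\partial^\alpha=\partial^\alpha_{t,x}$,
\begin{gather}
\big\||\nabla|^{-1}\partial^\alpha U_0\big\|_0+\|\partial^\alpha\phi_0\|_0\lesssim1,\qquad\|\partial^\alpha(U_0,\phi_0)\|_{L^{10}\cap L^\infty}\lesssim\sigma_0,\label{flow}\\
\big\||\nabla|^{-1}\partial^\alpha(\partial_t+A)U_0\big\|_0\lesssim\sigma_0,\qquad\|\partial^\alpha(\partial_t+A)U_0\|_{L^{10}}\lesssim\sigma_0^2 .\label{flow2}
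\end{gather}

\end{document}
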